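\documentclass[11pt]{article}
\usepackage[body={16.6cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\bb}{\mathsf b}
\newcommand{\ii}{\mathsf i}
\newcommand{\m}{\mathbf m}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\begin{center}
{\Large\bf The complete spectrum of the master solution\\[2mm] of the star-triangle relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all eigenvalues of the transfer matrix of the Ising-type model defined by the Bazhanov--Sergeev master solution. For real elliptic nomes and any row length $L\ge2$, and for complex conjugate nomes and long enough rows, the eigenvectors correspond one-to-one to the solutions of a system of Bethe equations with real roots, coupled to one nonlinear integral equation. The correlation length is obtained in closed form and is finite for all physical parameters. It diverges in the hyperbolic limit, where the largest eigenvalue is given by the thermodynamic Bethe ansatz of the sinh-Gordon model.
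\end{abstract}

The star-triangle relation makes the transfer matrices of an Ising-type lattice model commute. It does not supply their eigenvalues, and these determine the correlation length and the critical behaviour. For the classical models with finitely many spin states there are established ways to find them \cite{Bax}. With continuous spins the transfer matrix is an integral operator, there is no evident reference state for a Bethe ansatz, and much less is known.

The central example is the master solution of Bazhanov and Sergeev \cite{BS}, which is equivalent to the elliptic beta integral \cite{Sp1}. Its limits include a hyperbolic solution \cite{Sp2} and the gamma function solution of Kels \cite{Kels}. In \cite{BS,Kels} the bulk free energy is obtained from inversion relations. Bazhanov and Sergeev noted that this rests on analyticity assumptions, and asked for a Bethe ansatz. Baxter equations for elliptic chains were found in \cite{Zab,CDKK}, and Sergeev \cite{Ser} studied the Baxter equation for elliptic gamma function weights, together with a bilinear relation that follows from it. Such ``quantum Wronskian'' relations had been used for the sinh-Gordon model \cite{Zam,Luk,BT}. Teschner \cite{Tes} turned them into an integral equation coupled to Bethe equations, and conjectured that the solutions with real roots give all states of the continuum theory.

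For the master model these functional relations are only necessary conditions. They leave open where the roots lie, which solutions occur, and how often. The present paper answers these questions. We prove the functional relations in the form that we need, but the new results are the reality of the roots, the uniqueness and completeness of the solutions, and their consequences. As in \cite{YY}, real roots are followed continuously from a free point.

Take nomes in one of the two physical regimes
\begin{equation}
\text{(i)}\ \ 0<\q\le\p<1,\qquad\qquad \text{(ii)}\ \ \q=\bar\p,\quad 0<|\p|<1,
\end{equation}
and write
\[
\p=e^{-a/2},\quad \q=e^{-b/2},\quad \eta=\tfrac{a+b}2,\quad \delta=\tfrac{b-a}2,\quad p=\p^2,\quad q=\q^2,\quad r=\p\q=e^{-\eta}.
\]
In regime (i) we have $0\le\delta<\eta$. In regime (ii) we take $b=\bar a$, so $\delta$ is imaginary. Put
\[
\Gamma(z)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad \theta(z)=\theta_q(z)=(z;q)_\infty(q/z;q)_\infty .
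\]
A sign $\pm$ in the argument of $\Gamma$ or $\theta$ means a product over all choices. Then
\begin{equation}\label{gam}
\Gamma(z)\Gamma(pq/z)=1,\qquad \Gamma(pz)=\theta(z)\Gamma(z),\qquad 1/\Gamma(z^{\pm1})=\theta_q(z)\theta_p(1/z),
\end{equation}
and the last expression is nonnegative for $|z|=1$. The spins lie on the unit circle. The edge weight and the single-spin measure of \cite{BS} are
\begin{gather}
\W_\alpha(x,y)=\frac{\Gamma(re^{\alpha}x^{\pm1}y^{\pm1})}{\kappa(\alpha)},\qquad
d\mu(x)=\frac{(p;p)_\infty(q;q)_\infty}{2\,\Gamma(x^{\pm2})}\frac{dx}{2\pi\ii x},\\
\log\kappa(\alpha)=\sum_{\nu\ge1}\frac{2r^{2\nu}\sinh2\nu\alpha}{\nu(1-p^\nu)(1-q^\nu)(1+r^{2\nu})}.\notag
\end{gather}
The weights are positive for $0<\alpha<\eta$. Our $\alpha$ and $\eta$ are twice those of \cite{Kels}.

Draw the square lattice diagonally on a cylinder with $L$ sites in each row. The transfer matrix has the kernel $\prod_j\W_{\eta-\alpha}(x_j,y_j)\W_\alpha(x_{j+1},y_j)$, with $j$ taken modulo $L$. It acts on the space $\HH$ of functions in $L^2(\mu^{\otimes L})$ that are invariant under each $x_j\to1/x_j$. In the variables
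\[
u=\ii(2\alpha-\eta),\qquad s=e^{-\alpha}=r^{1/2}e^{\ii u/2},\qquad w=s^2
\]
it is $T(u)=N(u)^{-L}Q(s)$, where $N(u)=\kappa(\alpha)\kappa(\eta-\alpha)$ and
\begin{equation}\label{Q}
Q(s)(x,y)=\prod_{j=1}^L\Gamma(sx_j^{\pm1}y_j^{\pm1})\,\Gamma(rs^{-1}x_{j+1}^{\pm1}y_j^{\pm1}).
\end{equation}
It is a Hilbert--Schmidt operator in the strip $|\im u|<\eta$, that is, for $r<|s|<1$.

Let $k$ be the elliptic modulus with $\pi K'/K=2\eta$, and let $k'$ be the complementary modulus. Throughout we assume that
\begin{equation}\label{hyp}
L\ge2,\qquad\text{and in regime (ii) also}\quad k^L<\tfrac12 .
\end{equation}
Define
\[
B(u)=\sqrt k\,\sn\frac{Ku}\pi,\quad G_y(v)=\sum_{\nu\in\mathbb Z}\frac{\cosh\nu y}{\cosh\nu\eta}e^{\ii\nu v},\quad
P(v)=\int_\pi^vG_0,\quad \phi(v)=\int_0^vG_\delta .
\]
For a real $2\pi$-periodic function $Y>-1$ and real numbers $v_1,\dots,v_n$, let $\ell=\log(1+Y)$ have Fourier coefficients $\ell_\nu$, and put
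\begin{gather}
h(u)=\sum_{\nu\in\mathbb Z}\frac{\ell_\nu e^{\ii\nu u}}{2\cosh\nu\eta},\qquad F(u)=e^{h(u)}\prod_{j=1}^nB(u-v_j),\label{F}\\
Z(v)=LP(v)+\sum_{j=1}^n\phi(v-v_j)+\im\big[h(v-\ii a)-h(v+\ii a)\big].\notag
\end{gather}
A \emph{label} is a sequence of integers $\m=(m_1,\dots,m_n)$ with $n\ge0$ and $0\le m_1\le\dots\le m_n\le L-1$. The equations belonging to $\m$ are
\begin{align}
Y(v)&=B(v)^{2L}\,e^{(G_\delta*\ell)(v)}\prod_{j=1}^nB(v-v_j+\ii\delta)B(v-v_j-\ii\delta),\label{Y}\\
Z(v_j)&=2\pi I_j,\qquad I_j=m_j+j-\tfrac{n+1}2,\qquad v_1<\dots<v_n<v_1+2\pi,\label{BA}
\end{align}
where $*$ is convolution with respect to $dv/2\pi$ on $[0,2\pi]$.

\begin{theorem}\label{T1}
For each label $\m$, equations \eqref{Y}, \eqref{BA} have exactly one solution with real $v_j$ and continuous $Y>-1$. The space $\HH$ has an orthonormal basis $\psi_\m$, indexed by all labels, such that
\[
T(u)\psi_\m=\Lambda_\m(u)\psi_\m,\qquad \Lambda_\m(u)=F(u)/F(-\ii\eta).
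\]
The functions $\Lambda_\m$ are pairwise distinct.
\end{theorem}

\begin{theorem}\label{T2}
Let $0<\alpha<\eta$ and
\[
\beta=\frac{\sqrt k}{\dn\big(K(2\alpha-\eta)/\pi,\,k'\big)}<1 .
\]
Then
\[
1\le\Lambda_\emptyset\le(1-k^L)^{-1/2},\qquad |\Lambda_\m|\le\beta^n\Lambda_\emptyset,\qquad |\Lambda_{(0)}|=\beta\Lambda_\emptyset\big(1+O(k^L)\big).
\]
Hence the correlation length, measured in rows and defined by the ratio of the two largest eigenvalues as $L\to\infty$, is $\xi=-1/\log\beta$.
\end{theorem}

Since $T$ is normal, it follows that on the infinite cylinder two functions of rows a distance $d$ apart, each bounded by $1$, have covariance at most $\beta^d$. This bound is uniform in $L$. The partition function of a torus with $M$ rows obeys $|\mathcal Z/\Lambda_\emptyset^M-1|\le(1-\beta^M)^{-L}-1$. So $\mathcal Z\to1$ when $L,M\to\infty$ at a fixed ratio, in agreement with the free energy found in \cite{BS}.

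We begin the proofs by collecting properties of the functions involved. In the closed strip the zeros of $B$ are simple and lie at $2\pi\mathbb Z$, and $|B|<1$ in the open strip. For real $v$ and $|y|<\eta$, standard formulas for $\sn$ give
\begin{gather}
B(v+2\pi)=-B(v),\qquad B(v\mp\ii\eta)=e^{\pm\ii P(v)/2},\qquad \frac{B(v-\ii a)}{B(v+\ii a)}=-e^{\ii\phi(v)},\label{B1}\\
\log B(v)^2=-\eta-2\sum_{\nu\ge1}\frac{\tanh\nu\eta}{\nu}\cos\nu v,\qquad
|B(v+\ii y)|\le B(\pi+\ii y)=\frac{\sqrt k}{\dn(Ky/\pi,k')},\label{B2}\\
|B(v+\ii y)|=\prod_{j\in\mathbb Z}\Big|\tanh\frac{\pi(v+\ii y+2\pi j)}{4\eta}\Big|,\qquad
G_y(v)=\frac\pi\eta\sum_{j\in\mathbb Z}\re\sech\frac{\pi(v+\ii y+2\pi j)}{2\eta}.\label{B3}
\end{gather}
Thus $G_y$ is positive with mean $1$. The same holds for $G_\delta$ in regime (ii), where it is the average of two translates of $G_0$.

The series for $\kappa$ gives
\[
N(u)=\Gamma(w)\kappa(\alpha)^2=\exp\sum_{\nu\ge1}\frac{\tanh\nu\eta\,\cos\nu u}{\nu(\cosh\nu\eta-\cosh\nu\delta)} .
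\]
So $N$ is even. For $|\im u|<\eta+\re a$ it has no zeros, and its only poles are simple ones at $w=1$ and $w=r^2$. Comparing Fourier series, we find
\begin{equation}\label{N1}
N(u+\ii\eta)N(u-\ii\eta)=\Gamma(e^{\pm\ii u}),\qquad rN(u+\ii\delta)N(u-\ii\delta)=B(u)^2\,\Gamma(e^{\pm\ii u}).
\end{equation}
Put $A(u)=\theta(w)$ and $D(u)=-(w/r)\theta(w/p)$. The first relation at $u+\ii\delta$ and the second at $u+\ii\eta$ give, for real $u$,
\begin{equation}\label{N2}
D(u)N(u-\ii a)=e^{\ii P(u)}A(u)N(u+\ii a).
\end{equation}
Both sides are finite and nonzero. Indeed, if $\re\delta=0$ the zero of $A$ at $w=q$ cancels the pole of $N(u+\ii a)$.

We also need the integral
\[
V(c_1,\dots,c_8)=\int\prod_{i=1}^8\Gamma(c_iy^{\pm1})\,d\mu(y),\qquad c_1\cdots c_8=(pq)^2,
\]
where the contour separates the poles $c_ip^mq^n$ ($m,n\ge0$) from their reciprocals. The following facts are known \cite{Sp3,Rains}.
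\begin{enumerate}
\item[(a)] $V(c)\prod_{i<j}\prod_{m,n\ge0}(1-c_ic_jp^mq^n)$ is holomorphic for nonzero $c_i$.
\item[(b)] With $\varepsilon^2=pq/c_1c_2c_3c_4$,
\[
V(c)=\prod_{1\le i<j\le4}\Gamma(c_ic_j)\Gamma(c_{i+4}c_{j+4})\;V(\varepsilon c_1,\dots,\varepsilon c_4,c_5/\varepsilon,\dots,c_8/\varepsilon).
\]
\item[(c)] As $c_1c_2\to1$, the residues at the two pinching poles give $V(c)/\Gamma(c_1c_2)\to\prod_{i\ge3}\Gamma(c_1c_i)\Gamma(c_2c_i)$.
\end{enumerate}

\begin{lemma}\label{L1}
The space $\HH$ has an orthonormal basis of common eigenvectors of the $T(u)$, and these are holomorphic near the unit torus. Each eigenvalue $\Lambda$ is holomorphic near the closed strip. For some $\omega$ with $\omega^L=1$ it satisfies
\[
\Lambda(-\ii\eta)=1,\qquad \Lambda(u+2\pi)=\pm\Lambda(u),\qquad \Lambda(\bar u)=\omega\overline{\Lambda(u)} .
\]
\end{lemma}

\begin{proof}
Let $(Uf)(x)=f(x_2,\dots,x_L,x_1)$ and $(Rf)(x)=f(-x)$. These commute with $Q(s)$, and \eqref{Q} shows that
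\[
Q(s)^{\rm t}=Q(r/s)U^{-1},\qquad T(u)^*=T(\bar u)U^{-1},\qquad T(u+2\pi)=T(u)R .
\]
The kernel of $Q(s)Q(s')^{\rm t}$ is
\begin{equation}\label{QQ}
\prod_jV\big(sx_j^{\pm1},\;s'z_j^{\pm1},\;(r/s)x_{j+1}^{\pm1},\;(r/s')z_{j+1}^{\pm1}\big).
\end{equation}
Apply (b) to each factor. By \eqref{gam} the prefactors cancel around the row, so $Q(s)Q(s')^{\rm t}=Q(r/s')Q(r/s)^{\rm t}$. Hence the $T(u)$ are commuting compact normal operators.

Let $\chi_m$ be the character of $SU(2)$ of dimension $m+1$, and let $\mu_0$ be the Haar measure on conjugacy classes. Then
\begin{equation}\label{Poi}
(1-s^2)\prod_{\pm,\pm}(1-sx^{\pm1}y^{\pm1})^{-1}=\sum_{m\ge0}s^m\chi_m(x)\chi_m(y).
\end{equation}
Write $\chi_{\mathbf b}(x)=\prod_j\chi_{b_j}(x_j)$ and $|\mathbf b|=\sum_jb_j$. Extracting the factors \eqref{Poi} from the kernel gives
\begin{equation}\label{cont}
(T(u)f)(x)=\sum_{\mathbf b}s^{|\mathbf b|}\chi_{\mathbf b}(x)\int\chi_{\mathbf b}(y)\,g(s,x,y)f(y)\,d\mu_0^{\otimes L}(y).
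\end{equation}
Here $g$ is holomorphic near $r<|s|\le1$ and the unit torus, and $g(1,x,x)=1$. If $f$ is holomorphic near the torus, the integrals decay exponentially in $|\mathbf b|$. Then $T(u)f$ continues across $|s|=1$ and equals $f$ at $s=1$.

It follows that the $T(u)$ have no common null vector. Diagonalise them together with $U$ and $R$, and let $\omega$ be the eigenvalue of $U$. An eigenvector $\psi=T(u)\psi/\Lambda(u)$ is holomorphic near the torus, so \eqref{cont} continues $\Lambda$ across $|s|=1$. The formula for $T(u)^*$ takes care of $|s|=r$.
\end{proof}

From now on $\lambda=N^L\Lambda$ denotes the eigenvalue of $Q$, and
\[
d_q(x,z)=x^{-1}\theta_q(xz^{\pm1})=-d_q(z,x),\qquad\text{so that}\qquad \frac1{\Gamma(x^{\pm1}z^{\pm1})}=d_p(x,z)d_q(x,z).
\]

\begin{lemma}\label{L2}
For real $v$, every eigenvalue satisfies
\begin{equation}\label{Wr}
\Lambda(v+\ii\eta)\Lambda(v-\ii\eta)=\omega+B(v)^{2L}\Lambda(v+\ii\delta)\Lambda(v-\ii\delta).
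\end{equation}
\end{lemma}

\begin{proof}
Let $s=e^{\ii v/2}$ with $s^2\ne1$; the remaining case follows by continuity. Put
\begin{align*}
V_\rho&=V\big(\rho sx^{\pm1},\;\rho s^{-1}z^{\pm1},\;r(\rho s)^{-1}x'^{\pm1},\;rs\rho^{-1}z'^{\pm1}\big),\\
V^\sharp&=V\big(\p sx^{\pm1},\;\p s^{-1}z^{\pm1},\;\q s^{-1}x'^{\pm1},\;\q sz'^{\pm1}\big).
\end{align*}
These are the factors of \eqref{QQ} for $Q(\rho s)Q(\rho/s)^{\rm t}$ and for $Q(\p s)Q(\p/s)^{\rm t}$, with primes denoting site $j+1$. We first show that, as meromorphic functions,
\begin{equation}\label{two}
d_q(x,z)\,V_1=r\,d_q(x',z')\,V^\sharp .
\end{equation}

For $c_1c_2c_3c_4=1$ let $f_c(y)=y^{-1}\prod_{i\le4}\theta(c_iy)/\theta(y^2)$. The sum $f_c(y)+f_c(1/y)$ is $q$-elliptic, and its poles cancel by symmetry. Its value at $y=c_1$ shows that it is the constant
\[
C(c)=c_1^{-1}\theta(c_1c_2)\theta(c_1c_3)\theta(c_1c_4).
\]
Take $c=(sx,s/x,z/s,1/sz)$. Then $C(c)V_1$ is twice the integral of $f_c(y)$ times the integrand of $V_1$. Replace $y$ by $y/\p$. By \eqref{gam} the integrand becomes that of $V^\sharp$ multiplied by $\p qs^2f_{c'}(1/y)$, where
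\[
c'=\big(x'/\q s,\;1/\q sx',\;\q sz',\;\q s/z'\big).
\]
The factors $f$ create no new poles, and the substitution sends inner poles to inner poles and outer poles to outer poles. Hence $C(c)V_1=\p qs^2C(c')V^\sharp$ for generic parameters. Since $C(c)=s^{-1}\theta(s^2)d_q(x,z)$ and $C(c')=\q^{-1}s^{-3}\theta(s^2)d_q(x',z')$, this is \eqref{two}.

By (a), $V_\rho/\Gamma(\rho^2x^{\pm1}z^{\pm1})$ is holomorphic for $\rho$ near $1$ and spins near the unit circle. Its value at $\rho=1$ is known from \eqref{two}, and $1/\Gamma(\rho^4)$ has a simple zero there. Therefore
\begin{equation}\label{split}
V_\rho=\Gamma(\rho^2x^{\pm1}z^{\pm1})\Big[r\,d_p(x,z)\,d_q(x',z')\,V^\sharp+\frac{H}{\Gamma(\rho^4)}\Big]
\end{equation}
with $H$ holomorphic. Put $z'=x'$, which removes the first term, and put $z=\rho^2x$. Then (c) gives
\[
H=\Gamma(\rho^2s^{\pm2})\,\Gamma\big(r\rho^{-1}s^{\pm1}x'^{\pm1}(\rho sx)^{\pm1}\big).
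\]
So $H=\Gamma(s^{\pm2})$ at $\rho=1$, $z=x$, $z'=x'$.

Fix $x$ with $\psi(x)\ne0$ and all $x_j^2\ne1$, taking all spins on the upper half circle. Insert \eqref{split} into \eqref{QQ}, expand the product, integrate against $\psi(z)$, and let $\epsilon=1-\rho\downarrow0$. If $\varphi_j$ is the angle between $x_j$ and $z_j$, then
\[
\Gamma(\rho^2x_j^{\pm1}z_j^{\pm1})=O\big((\epsilon^2+\varphi_j^2)^{-1}\big),\qquad d_p(x_j,z_j),\ d_q(x_j,z_j)=O(\varphi_j),\qquad 1/\Gamma(\rho^4)=O(\epsilon).
\]
There are three kinds of term.

If the first summand is chosen for all $j$, bounded convergence gives $r^LQ(\p s)Q(\p/s)^{\rm t}\psi(x)$.

If the second is chosen for all $j$, the limit is $\Gamma(s^{\pm2})^L\psi(x)$. This is because $\Gamma(\rho^2x^{\pm1}z^{\pm1})d\mu(z)/\Gamma(\rho^4)$ is an approximate identity, by \eqref{Poi}.

In a mixed term, a site $j$ with the same choice at $j-1$ and $j$ contributes a bounded integral. The other sites contribute, alternately around the row,
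\[
\int_0^\pi\frac{\epsilon\varphi\,d\varphi}{\epsilon^2+\varphi^2}=O(\epsilon|\log\epsilon|)\qquad\text{and}\qquad\int_0^\pi\frac{\varphi\,d\varphi}{\epsilon^2+\varphi^2}=O(|\log\epsilon|).
\]
So the mixed terms tend to zero.

Using $Q(s)^{\rm t}=Q(r/s)U^{-1}$, we have proved
\begin{equation}\label{Wr2}
\lambda(v+\ii\eta)\lambda(v-\ii\eta)-r^L\lambda(v+\ii\delta)\lambda(v-\ii\delta)=\omega\,\Gamma(e^{\pm\ii v})^L .
\end{equation}
By \eqref{N1} this is \eqref{Wr}.
\end{proof}

The next lemma is Baxter's equation at a zero of $\Lambda$. The proof is a version of his ``pair propagation'' argument \cite{Bax,Zab,CDKK}.

\begin{lemma}\label{L3}
If $v$ is a real zero of an eigenvalue $\Lambda$, then
\begin{equation}\label{Bet}
\Lambda(v+\ii a)+e^{\ii LP(v)}\Lambda(v-\ii a)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma=s/\p$, $\gamma'=\q/s$ and $d=d_q$. For each $j$ let $e_\sigma=\gamma x_j^\sigma$ and $f_\sigma=\gamma'x_{j+1}^\sigma$, where $\sigma=\pm1$. Consider the $2\times2$ matrix
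\[
M_j(\sigma,\sigma')=\sigma'\,d(e_{-\sigma},f_{-\sigma'})\,d(e_\sigma,y_j)\,d(f_{\sigma'},y_j).
\]
Riemann's relation reads $d(e,f)d(g,y)+d(f,g)d(e,y)+d(g,e)d(f,y)=0$. It shows that $(1,1)^{\rm t}$ is a right eigenvector and $(1,-1)$ is a left eigenvector of $M_j$, with respective eigenvalues
\[
d(f_+,f_-)\,d(e_+,y_j)\,d(e_-,y_j),\qquad -d(e_+,e_-)\,d(f_+,y_j)\,d(f_-,y_j).
\]
So all $M_j$ are triangular in one basis, and the trace of $M_1\cdots M_L$ is the sum of the two products of eigenvalues. Multiply this identity by
\[
E(y)=\prod_j\Gamma(\gamma x_j^{\pm1}y_j^{\pm1})\Gamma(\gamma'x_{j+1}^{\pm1}y_j^{\pm1}).
\]
Use \eqref{gam}, together with $d(e_+,e_-)=\gamma^{-1}\theta(\gamma^2)x_j^{-1}\theta(x_j^2)$ and the same formula for $f_\pm$. For generic $x$ the result is
\begin{equation}\label{ker}
\sum_{\sigma\in\{\pm1\}^L}C_\sigma(s,x)\,Q(s)(\p x^\sigma,y)=A^L\,Q(\p s)(x,y)+D^L\,Q(s/\p)(x,y).
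\end{equation}
Here $(\p x^\sigma)_j=\p x_j^{\sigma_j}$, and $C_\sigma$ is independent of $y$ and holomorphic in $s\ne0$.

Let $u$ be real and choose a generic $x$ with $\psi(x)\ne0$. If $\re\delta>0$ then $|\gamma|,|\gamma'|<1$, and we may integrate \eqref{ker} against $\psi(y)$ over the torus. This gives
\begin{equation}\label{TQ}
t(u)\lambda(u)=A(u)^L\lambda(u+\ii a)+D(u)^L\lambda(u-\ii a),
\end{equation}
where $t=\sum_\sigma C_\sigma\psi(\p x^\sigma)/\psi(x)$ is continuous in $u$.

If $\re\delta=0$, the poles $\gamma x_j^{\pm1},\gamma'x_{j+1}^{\pm1}$ of $E$ and their reciprocals lie on the unit circle. Since $L\ge2$ and $x$ is generic, the two sets are disjoint for all but finitely many $s$. We then integrate over circles indented so as to separate them. Each term is the limit, as $\rho\uparrow1$, of the integral over the torus with $\p x^\sigma$, $\p s$, $s/\p$ replaced by $\p x^\sigma/\rho$, $\p s/\rho$, $\rho s/\p$. So \eqref{TQ} holds again, with $\psi(\p x^\sigma)$ a radial limit that does not depend on $s$.

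Finally, divide \eqref{TQ} by $A(u)^LN(u+\ii a)^L$, use \eqref{N2}, and let $u\to v$.
\end{proof}

Let us draw the consequences. For an eigenvalue $\Lambda$ put $Y(v)=\omega^{-1}B(v)^{2L}\Lambda(v+\ii\delta)\Lambda(v-\ii\delta)$. By Lemmas \ref{L1} and \ref{L2}, $|\Lambda(v\pm\ii\eta)|^2=1+Y(v)$. The maximum principle gives $\sup|\Lambda|^2\le1+k^L\sup|\Lambda|^2$ on the strip. In regime (i) we also have $Y\ge0$. Hence, by \eqref{hyp},
\begin{equation}\label{bd}
|Y|\le\frac{k^L}{1-k^L},\qquad 1+Y\ge c_0>0,
\end{equation}
with $c_0$ independent of $\Lambda$. In particular \emph{no eigenvalue vanishes on the boundary of the strip}. The number $n$ of its zeros in one period of the strip will be called its \emph{level}. By the reflection symmetry, $n$ is also the winding number of $\Lambda$ around the circle $|s|=1$.

Suppose that these zeros $v_j$ are real and simple. Then $\Lambda(u)/\prod_jB(u-v_j)$ has no zeros, has constant phase on the real axis, and has modulus $e^{\ell/2}$ on the boundary. Therefore $\Lambda=F/F(-\ii\eta)$ with $F$ given by \eqref{F}, and the definition of $Y$ becomes \eqref{Y}. By \eqref{B1},
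\begin{equation}\label{ph}
e^{\ii LP(v)}\frac{F(v-\ii a)}{F(v+\ii a)}=(-1)^ne^{\ii Z(v)}\left|\frac{F(v-\ii a)}{F(v+\ii a)}\right| .
\end{equation}
So Lemma \ref{L3} gives
\begin{equation}\label{quant}
Z(v_j)\in2\pi\big(\mathbb Z+\tfrac{n+1}2\big).
\end{equation}

We now turn to equations \eqref{Y}, \eqref{BA} themselves. Replace $\p,\q$ by $\tau\p,\tau\q$ with $0\le\tau\le1$. This keeps $\delta$ fixed and decreases $k$, so \eqref{hyp} and \eqref{bd} persist. At $\tau=0$ we have $B=0$, $P(v)=v-\pi$ and $\phi(v)=v$, and the equations become
\begin{equation}\label{free}
Y=0,\qquad L(v_j-\pi)+\sum_l(v_j-v_l)=2\pi I_j .
\end{equation}
They have exactly one solution. It is ordered as in \eqref{BA}, because $I_{j+1}>I_j$ and $I_n-I_1<L+n$.

\begin{lemma}\label{L4}
For each label and each $\tau\in[0,1]$, equations \eqref{Y}, \eqref{BA} have exactly one solution, and it is continuous in $\tau$. Different labels give different pairs consisting of $Y$ and the set of the $v_j$ modulo $2\pi$.
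\end{lemma}

\begin{proof}
Take $Y$ in the periodic Sobolev space $H^2$. The last term of $Z$ is a bounded Fourier multiplier applied to $\ell$, and the right side of \eqref{Y} is smoothing. So the system is $C^1$ in $(v_j,Y)$ and continuous in $\tau$, and its derivative is a Fredholm operator of index zero.

The set of all solutions with $0\le\tau\le1$ is compact. Indeed, \eqref{Y} gives $|Y|\le k^L(1+\max|Y|)$, and $Y\ge0$ in regime (i). Hence \eqref{bd} holds, and all derivatives of $Y$ are bounded. Summing \eqref{BA} over $j$ bounds the $v_j$, since $\phi$ is odd. The ordering remains strict in a limit, because $Z$ takes different values at the different roots, $Z(v+2\pi)=Z(v)+2\pi(L+n)$, and $I_n-I_1<L+n$.

We claim that the derivative is injective at every solution. By the implicit function theorem the solutions then form a covering of $[0,1]$, which has one sheet by \eqref{free}. The claim is clear at $\tau=0$, so let $\tau>0$.

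\emph{Step 1: a solution defines a theta function.} By \eqref{Y} the function $Y$ is analytic, and $F$ satisfies \eqref{Wr} with $\omega=1$. As $F$ has only real zeros, this relation continues $F$ holomorphically to $|\im u|\le\eta+\frac12\re a$.

The modulus in \eqref{ph} equals $1$ at $v=v_j$. In regime (i) this holds because $F$ is real on the real axis. In regime (ii) it holds because $|F(v_j\pm\ii a)|^2=1+Y(v_j\mp\ii\delta)=1$. So $F$ satisfies \eqref{Bet} at each $v_j$.

Put $\lambda=N^LF$ and define $t$ by \eqref{TQ}. Then $t$ is $2\pi$-periodic. It is holomorphic for $|\im u|\le\frac12\re b$, since $A$ and $D$ cancel the poles of $N(u\pm\ii a)$, and \eqref{Bet} removes the poles at the $v_j$.

Let $z=e^{\ii u}$, $X_+=\theta(1/\p z)$ and $X_-=\theta(z/\p)$. Multiply \eqref{Wr2} at $u\pm\ii a/2$ by $X_\pm^L$. By \eqref{gam} the two right sides are then equal. Equating the left sides gives
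\[
\frac{X_+^L\lambda(u_++\ii a)+(rX_-)^L\lambda(u_+-\ii a)}{\lambda(u_+)}=\frac{(rX_+)^L\lambda(u_-+\ii a)+X_-^L\lambda(u_--\ii a)}{\lambda(u_-)},\qquad u_\pm=u\pm\tfrac{\ii b}2 .
\]
The pair $(A,D)$ equals $(X_+,rX_-)$ at $u_+$, and equals $-(z/\q)(rX_+,X_-)$ at $u_-$. So $t(u_-)=(-z/\q)^Lt(u_+)$. As a function of $z$, therefore, $t$ belongs to the $L$-dimensional space $\Theta_q$ of holomorphic functions on $\mathbb C^*$ with $t(qz)=(-z)^{-L}t(z)$.

\emph{Step 2: a null vector does not change $t$.} Let dots denote variations along a null vector of the derivative. The identities of Step 1 hold to first order along it, so $\dot t\in\Theta_q$. Varying \eqref{TQ} gives
\[
\dot t\,\lambda^2=J(u)-(-z)^LJ(u-\ii a),\qquad J(u)=A(u)^L\big[\lambda(u)\dot\lambda(u+\ii a)-\dot\lambda(u)\lambda(u+\ii a)\big].
\]
The function $J$ is $2\pi$-periodic and holomorphic for $-\re a\le\im u\le0$. For $\tilde t\in\Theta_p$, the function $\varpi(u)=\tilde t(1/z)$ satisfies $\varpi(u-\ii a)=(-z)^L\varpi(u)$. Thus
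\begin{equation}\label{tel}
\dot t\,\lambda^2\varpi=(\varpi J)(u)-(\varpi J)(u-\ii a).
\end{equation}
Shifting the contour gives $\int_0^{2\pi}\dot t(z)\tilde t(1/z)\lambda(u)^2du=0$ for every $\tilde t\in\Theta_p$.

This pairing between $\Theta_q$ and $\Theta_p$ is nondegenerate. For a basis $t_j$ of $\Theta_q$ one has \cite{RS}
\[
\det[t_j(z_l)]=C\,\theta_q(z_1\cdots z_L)\prod_{j<l}z_l\,\theta_q(z_j/z_l),\qquad C\ne0,
\]
and likewise for $\Theta_p$. By Andr\'eief's identity and \eqref{gam}, the determinant of the pairing is a nonzero multiple of
\[
\int_{[0,2\pi]^L}\frac{\prod_l\lambda(u_l)^2\,du_l}{\Gamma\big((z_1\cdots z_L)^{\pm1}\big)\prod_{j<l}\Gamma\big((z_j/z_l)^{\pm1}\big)} .
\]
This is positive, because $\lambda$ is real on the real axis. (It has the form of a norm in Sklyanin's separated variables \cite{Skl,BT}.) Hence $\dot t=0$.

\emph{Step 3: the null vector vanishes.} By \eqref{tel}, $\varpi J$ is now holomorphic and doubly periodic, hence constant. Since $\varpi$ has zeros, $J=0$. So $\dot F/F$ has period $\ii a$. It has residue $-\dot v_j$ at $v_j$ and no pole at $v_j+\ii a$, whence $\dot v_j=0$. Then $\dot F/F=\dot h$ is holomorphic and doubly periodic, so $\dot h$ and $\dot\ell$ are constant. As $B(0)=0$, equation \eqref{Y} gives $\dot Y(0)=0$. Thus $\dot Y=0$, and the claim is proved.

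For the last assertion, note that two orderings of the same points modulo $2\pi$ differ by a power of the map $(v_1,\dots,v_n)\to(v_2,\dots,v_n,v_1+2\pi)$. This map changes $\m$ to $(m_2,\dots,m_n,m_1+L)$. No nonzero power of it sends a label to a label.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{L4} gives distinct functions $\Lambda_\m$, continuous in $\tau$. The number of labels of length $n$ is $\binom{L+n-1}{n}$. We show that the eigenvectors of level $n$ span a space of this dimension, and that each $\Lambda_\m$ occurs once.

\emph{Step 1: continuity of the spectrum.} Regard $T$ and $\Lambda$ as functions of $s$. Fix $\rho_0\in(r,1)$, where $r$ is taken at $\tau=1$, and let $\mathcal M_\tau$ be the average of $T^*T$ over $|s|=\rho_0$. Identify the spaces $\HH$ for different $\tau$ by multiplying by the square root of the density of $\mu^{\otimes L}$ with respect to $\mu_0^{\otimes L}$. Then $\mathcal M_\tau$ is a norm-continuous family of compact operators on $0\le\tau\le1$. At $\tau=0$, \eqref{Poi} gives $T\chi_{\mathbf b}=s^{|\mathbf b|}\chi_{\mathbf b}$.

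The eigenvalue of $\mathcal M_\tau$ on a common eigenvector is the mean of $|\Lambda|^2$ over $|s|=\rho_0$. At level $n$ this is at least $c_0\rho_0^{2n}$, by Jensen's formula and \eqref{bd}.

Let $\tau_i\to\tau_*$, and choose $\epsilon\in(0,c_0\rho_0^{2n})$ outside the spectrum of $\mathcal M_{\tau_*}$. For large $i$ the number of basis vectors with $\mathcal M$-eigenvalue above $\epsilon$ is the same at $\tau_i$ as at $\tau_*$. Each of them satisfies $\psi=T(s)\psi/\Lambda(s)$ for some $s$ with $|s|=\rho_0$ and $|\Lambda(s)|^2>\epsilon$. So they are uniformly bounded in a fixed complex neighbourhood of the torus. Along a subsequence they converge to an orthonormal eigenbasis of the corresponding subspace at $\tau_*$. By \eqref{cont} their eigenvalues converge uniformly near $|s|=1$, and near the whole closed strip if $\tau_*>0$.

Levels are winding numbers, so they are preserved in the limit. The dimension of the level $n$ subspace is therefore locally constant on $[0,1]$. It equals its value $\binom{L+n-1}{n}$ at $\tau=0$.

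\emph{Step 2: the multiplicity of $\Lambda_\m$ is constant for $\tau>0$.} Let eigenvalues at $\tau_i$ converge as in Step 1, with $\tau_*>0$. If they equal $\Lambda_\m$, so does their limit. Conversely, suppose that the limit is $\Lambda_\m$. For large $i$ they have exactly one zero near each $v_j$ and no others, and these zeros are real by the reflection symmetry. So they satisfy \eqref{Y} and \eqref{quant}. The numbers $Z(v_j)$ converge to $2\pi I_j$ and lie in a discrete set, so they equal $2\pi I_j$ for large $i$. By Lemma \ref{L4} the eigenvalue is $\Lambda_\m$.

\emph{Step 3: the multiplicity is one for small $\tau$.} Let $\tau_i\to0$. By Step 1 we may assume that the basis vectors of level $n$ converge to a basis of the span of the $\chi_{\mathbf b}$ with $|\mathbf b|=n$.

Keep $u$ in a bounded set, so that $s$ and $r/s$ are of order $\tau$, and $N\to1$. Expand \eqref{Q} in powers of $\tau$. The coefficient of $\tau^d$ has total degree at most $d$ in the $x_j^{\pm1}$, and its part of degree $d$ comes only from the factors \eqref{Poi}. Also $\chi_m\chi_l=\chi_{m+l}+$ lower terms. For $|\mathbf a|=n$ we get
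\[
\int\chi_{\mathbf a}(x)Q(s)(x,y)\,d\mu_0^{\otimes L}(x)=r^{n/2}\Big[\sum_{\mathbf l}e^{\ii(n/2-|\mathbf l|)u}\prod_j\chi_{a_j-l_{j-1}}(y_j)\chi_{l_j}(y_j)+O(\tau)\Big],
\]
where the sum is over $0\le l_{j-1}\le a_j$. Integrate this against an eigenvector. It follows that $r^{-n/2}\Lambda(u)$ converges locally uniformly, and that the limiting vector is an eigenvector, with the limiting eigenvalue, of the matrix
\[
\mathsf H(u)_{\mathbf a\mathbf b}=\sum_{\mathbf l}e^{\ii(n/2-|\mathbf l|)u},\qquad 0\le l_j\le b_j,\quad a_j=b_j-l_j+l_{j-1}.
\]

This is a transfer matrix of the phase model, whose solution \cite{BIK,KS} we recall. For a solution of \eqref{free}, the numbers $\zeta_j=-e^{\ii v_j}$ are distinct and satisfy $\zeta_j^{L+n}=(-1)^{n-1}\zeta_1\cdots\zeta_n$. By the determinant formula for Schur polynomials, this implies
\[
S_{(L,\nu_2,\dots,\nu_n)}(\zeta)=S_{(\nu_2,\dots,\nu_n,0)}(\zeta).
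\]
Associate with $\mathbf b$ the partition having $b_j$ parts equal to $j-1$, for $1\le j\le L$. Pieri's rule then shows that the Schur polynomials of these partitions form an eigenvector of $\mathsf H(u)^{\rm t}$. It is nonzero since $S_\emptyset=1$, and its eigenvalue is
\[
e^{\ii nu/2}\prod_j\big(1-e^{\ii(v_j-u)}\big).
\]
By Lemma \ref{L4} different labels give different functions, and their number is the size of the matrix. So each occurs for exactly one of the limiting basis vectors.

The corresponding eigenvalue $\Lambda$ has, for large $i$, a simple real zero near each $v_j$. It has no others, because its level is $n$. It satisfies \eqref{Y} and \eqref{quant}, and $Y\to0$ in $H^2$. As in Step 2, it equals $\Lambda_\m$. Thus each $\Lambda_\m$ has multiplicity one for small $\tau$, hence for $\tau=1$, and by Step 1 there are no other eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
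Put $y=2\alpha-\eta$. Since $Y(0)=0$, we have $|F(-\ii\eta)|=1$, and so
\begin{equation}\label{mod}
|\Lambda_\m(\ii y)|=e^{\frac12(G_y*\ell)(0)}\prod_j|B(\ii y-v_j)| .
\end{equation}
For the empty label $Y_\emptyset\ge0$, and $Y_\emptyset$ is even by uniqueness. So $\Lambda_\emptyset(\ii y)>0$, and its bounds follow from \eqref{bd}.

For any other label let $\Delta=\max G_\delta*(\ell-\ell_\emptyset)$. Then \eqref{Y} gives $|Y|\le e^\Delta Y_\emptyset$. If $\Delta>0$, then
\begin{equation}\label{comp}
\ell-\ell_\emptyset\le\sup\log\frac{1+e^\Delta Y_\emptyset}{1+Y_\emptyset}<\Delta ,
\end{equation}
and convolution with $G_\delta$ gives $\Delta<\Delta$. Hence $\Delta\le0$ and $\ell\le\ell_\emptyset$. Now \eqref{mod} and \eqref{B2} give $|\Lambda_\m|\le\beta^n\Lambda_\emptyset$.

For $\m=(0)$ we have $I_1=0$, and the equations are invariant under $v\to2\pi-v$. By uniqueness $v_1=\pi$. Then \eqref{mod} and \eqref{bd} give the last estimate.
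\end{proof}

Finally consider the hyperbolic limit, which is the first step in the construction of \cite{Kels}. Let $\p=e^{-\bb\epsilon}$ and $\q=e^{-\epsilon/\bb}$ with $0<\bb\le1$ fixed, so that $\delta/\eta=(1-\bb^2)/(1+\bb^2)$.

\begin{theorem}\label{T3}
Let $\epsilon\to0$ with $\alpha/\eta\in(0,1)$ fixed. Then $\xi^{-1}\sim4\sin(\pi\alpha/\eta)\,e^{-\pi^2/2\eta}$. If also $L\to\infty$ with $8Le^{-\pi^2/2\eta}\to R\in(0,\infty)$, then
\[
L\log\Lambda_\emptyset\to\frac R{4\pi}\sin\frac{\pi\alpha}\eta\int_{\mathbb R}\cosh\vartheta\,\log\big(1+\mathsf Y(\vartheta)\big)\,d\vartheta ,
\]
where $\mathsf Y$ is the unique bounded positive solution of
\begin{equation}\label{TBA}
\log\mathsf Y(\vartheta)=-R\cosh\vartheta+\frac1\pi\int_{\mathbb R}\re\sech\Big(\vartheta-\vartheta'+\frac{\ii\pi\delta}{2\eta}\Big)\log\big(1+\mathsf Y(\vartheta')\big)\,d\vartheta' .
\end{equation}
\end{theorem}

\begin{proof}
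Put $\Omega=\pi^2/2\eta$ and $v=\pi+2\eta\vartheta/\pi$, so that one period is $|\vartheta|\le\Omega$. The formula for $\xi$ follows from the product in \eqref{B3} for $\beta=B(\pi+\ii y)$. The same product gives
\[
-\log B(v)^2=4\sum_{j\in\mathbb Z}\artanh e^{-|\vartheta+(2j+1)\Omega|}\ge8e^{-\Omega}\cosh\vartheta ,
\]
and the two sides are asymptotically equal for fixed $\vartheta$. In particular $k^L\to e^{-R}$. So \eqref{Y} and \eqref{bd} give $Y_\emptyset\le Ce^{-\frac12R\cosh\vartheta}$.

By \eqref{B3}, $G_\delta\,dv/2\pi$ is the periodisation of the kernel in \eqref{TBA}. The functions $G_\delta*\ell_\emptyset$ are therefore bounded and equicontinuous in $\vartheta$, and every limit point of $Y_\emptyset$ solves \eqref{TBA}. The solution of \eqref{TBA} is unique, by the comparison \eqref{comp} applied in both directions (see also \cite{FKS}).

Lastly, with $y=2\alpha-\eta$, \eqref{B3} shows that $LG_y(v)\,dv/2\pi$ is at most $C\cosh\vartheta\,d\vartheta$ and tends to $(R/2\pi)\sin(\pi\alpha/\eta)\cosh\vartheta\,d\vartheta$. Apply dominated convergence to \eqref{mod}.
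\end{proof}

Equation \eqref{TBA} is the thermodynamic Bethe ansatz equation of the sinh-Gordon model with coupling $\bb$ \cite{Zam,Luk}.

The master model thus has a single kind of bosonic excitation, with lattice momentum $P$ and scattering phase $\phi$, and no bound states. Its correlation length depends on the nomes only through their product, and diverges only as $\p\q\to1$. Three things are not done here. We do not construct the eigenvectors explicitly. We do not treat short rows with $k^L\ge\frac12$ in regime (ii), where \eqref{bd} is not available. And we do not determine the spectra of the hyperbolic and gamma function models of \cite{Sp2,Kels} themselves, whose spins are unbounded.

\end{document}
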